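# Sharp averaging for the stochastic glycolytic oscillator: all activation speeds, exact error, and exact time of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Kang proved that a multiscale stochastic model of glycolysis of size $n$ converges to the Othmer–Aldridge ODE. Their theorem treats one enzyme activation speed, $r=\sqrt n$, holds on bounded time intervals, and gives no rate. We remove these three restrictions. For every $r\ge1$, a corrected ODE approximates the process with the sharp error $r^{-1/2}+n^{-1/2}$. Apart from degenerate cases, the Othmer–Aldridge ODE is the limit if and only if $1\ll r\ll n$, and its error is then of exact order $r^{-1/2}+r/n$. When $r=\sqrt n$ and the trajectory is attracted to a hyperbolic limit cycle, the approximation holds on $[0,T_n]$ if and only if $T_n=o(\sqrt n)$. We also prove that the least squares estimator is asymptotically normal at the optimal rate $n^{1/4}$.

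## 1. The model and previous results

The Othmer–Aldridge network [OA] is

$$\emptyset\xrightarrow{0}A_1,\qquad E_1+A_1\underset{-1}{\overset{1}{\rightleftharpoons}}E_1A_1\xrightarrow{2}E_1+A_2,\qquad E_1^*+A_1\underset{-3}{\overset{3}{\rightleftharpoons}}E_1^*A_1\xrightarrow{4}E_1^*+A_2,$$

$$E_2+A_2\underset{-5}{\overset{5}{\rightleftharpoons}}E_2A_2\xrightarrow{6}E_2,\quad E_1+A_3\underset{-7}{\overset{7}{\rightleftharpoons}}E_1^*,\quad E_1A_1+A_3\underset{-7'}{\overset{7'}{\rightleftharpoons}}E_1^*A_1,\quad 2A_2\underset{-8}{\overset{8}{\rightleftharpoons}}A_3+A_4 .$$

The slow variable is $z=(x,y)=(\#A_1,\#A_2)/n$, and $Z_t$ is its value at time $t$. The fast variable is $\xi=(a,m,c_0,c_1,c_2)$, where

$$a=\#A_3,\quad m=\#E_1^*+\#E_1^*A_1,\quad c_0=\#E_1A_1,\quad c_1=\#E_1^*A_1,\quad c_2=\#E_2A_2 .$$

Let $J,J_2\ge1$ be the conserved totals of the two enzymes. Put $(\ell_0,\ell_1,\ell_2)=(J-m,m,J_2)$ and $N=a+m$. The quantity $w_n=(\#A_4-N)/n^2$ is also conserved, so $(z,\xi)$ is the whole state.

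Fix positive rate constants $\kappa_j$ and write

$$(\alpha_i)=(\kappa_1x,\kappa_3x,\kappa_5y),\quad (k_i^-)=(\kappa_{-1},\kappa_{-3},\kappa_{-5}),\quad (k_i)=(\kappa_2,\kappa_4,\kappa_6),\qquad i=0,1,2.$$

The transitions are as follows, where $r>0$ is the activation speed.

| Reaction | Rate | Change of $\xi$ | Change of $nz$ |
|---|---|---|---|
| $0$ | $n\kappa_0$ | none | $(1,0)$ |
| $1,3,5$ | $n\alpha_i(\ell_i-c_i)$ | $c_i+1$ | $(-1,0),(-1,0),(0,-1)$ |
| $-1,-3,-5$ | $nk_i^-c_i$ | $c_i-1$ | $(1,0),(1,0),(0,1)$ |
| $2,4,6$ | $nk_ic_i$ | $c_i-1$ | $(0,1),(0,1),(0,0)$ |
| $8$ | $n\kappa_8y(y-1/n)$ | $a+1$ | $(0,-2)$ |
| $-8$ | $n\kappa_{-8}a(w_n+N/n^2)$ | $a-1$ | $(0,2)$ |
| $7$ | $r\kappa_7a(\ell_0-c_0)$ | $a-1,\ m+1$ | none |
| $7'$ | $r\kappa_7ac_0$ | $a-1,\ m+1,\ c_0-1,\ c_1+1$ | none |
| $-7,-7'$ | $r\kappa_{-7}(m-c_1),\ r\kappa_{-7}c_1$ | reverse of $7,7'$ | none |

Unless stated otherwise, the initial state is deterministic and, for some $z_\circ\in[0,\infty)^2$ and $w,R>0$,

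$$a(0)\le R,\qquad |Z_0-z_\circ|+|n^{-2}\#A_4(0)-w|\le R/n .$$

We use the notation

$$\gamma_i=\alpha_i+k_i^-+k_i,\quad s_i=\alpha_i/\gamma_i,\quad q_i=k_i/\gamma_i,\quad v_i=k_is_i,\quad \Delta=v_1-v_0,$$

$$\mu=\kappa_{-8}w,\quad \lambda=\kappa_8y^2/\mu,\quad \nu=\kappa_7\lambda+\kappa_{-7},\quad p=\kappa_7\lambda/\nu,\quad \mathbf e=(-1,1),\quad \partial=\mathbf e\cdot\nabla .$$

Thus, for positive constants $K_0,K_1,K_2$ and $K_*=\kappa_{-7}\kappa_{-8}/(\kappa_7\kappa_8)$,

$$s_0=\frac{x}{K_0+x},\quad s_1=\frac{x}{K_1+x},\quad s_2=\frac{y}{K_2+y},\quad p=\frac{y^2}{K_*w+y^2}.$$

The *Othmer–Aldridge ODE* is

$$\dot z=b(z):=(\kappa_0-f,\ f-g),\qquad f=J\big((1-p)v_0+pv_1\big),\quad g=J_2v_2 .$$

Let $z^0$ be its solution started from $z_\circ$.

**Previous results.** The best result I know for this network is the main theorem of Ganguly and Kang [GK]. It states that, for $r=\sqrt n$ and fixed $T$, $Z\Rightarrow z^0$ on $[0,T]$. Random initial data are allowed under moment conditions. They also prove consistency of a least squares estimator, assuming that the trajectory identifies the parameters.

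Several general results are related.

- Kang, Kurtz and Popovic [KKP] give a criterion for a central limit theorem on bounded intervals, when time scales are separated and suitable solutions of Poisson equations are supplied. See also [EP]. We use their two-level corrector ansatz. The case $r=\sqrt n$ of Theorem 2(a) is the kind of statement their criterion is designed to yield.
- Piecewise deterministic limits like Theorem 2(c) are of a standard type [CDMR, K].
- Giacomin, Poquet and Shapira [GPS] prove phase diffusion for small-noise SDEs. We follow their use of isochrons.
- Bressloff and MacLaurin [BM] prove exponentially long persistence of oscillations for single-scale reaction networks.
- The dependence of enzymatic rate laws on conformational speed is discussed in the chemical literature, for example in [M].

The main new results here are the bound uniform in $r$, the necessary and sufficient condition on $r$, and the long-time theorem for this three-scale chain.

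## 2. Results

Put $\rho=r/n$. To define the corrected ODE, let $a\sim\mathrm{Poisson}(\lambda)$ and $\omega_1,\dots,\omega_J\sim\mathrm{Bernoulli}(p)$ be independent. Let $\omega^j$ be $\omega$ with its $j$th entry set to $0$. Define

$$\Omega_\rho(z)=\inf_\psi\mathbb E\Big[\gamma_{\omega_1}(\psi-\omega_1)^2+\kappa_8y^2\big(\psi(a+1,\omega)-\psi\big)^2+\rho\kappa_{-7}\sum_j\omega_j\big(\psi(a+1,\omega^j)-\psi\big)^2\Big],\tag{2.1}$$

where the infimum is over bounded functions $\psi=\psi(a,\omega)$.

The function $\Omega_\rho$ is concave and nondecreasing in $\rho$. The choices $\psi=\omega_1$ and $\psi=0$ give $\Omega_\rho\le p\min(\rho\kappa_{-7},\gamma_1)$. So, with $\Omega_\infty=\lim_{\rho\to\infty}\Omega_\rho$, it is continuous in $\rho\in[0,\infty]$. Set

$$b_\rho=b-\mathbf e\,J(q_1-q_0)(s_1-s_0)\,\Omega_\rho .$$

We show in §4 that $b_\rho$ is locally Lipschitz. Let $z^\rho$ solve $\dot z=b_\rho(z)$ from $z_\circ$.

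Sharpness statements use the following nondegeneracy condition, which holds in the numerical example of [GK].

**(ND)** $K_0\ne K_1$, and the first coordinate of $z^0$ is not constant.

**Theorem 1 (uniform sharp averaging).** *For each $T>0$ there is $C$ such that, for all large $n$ and all $r\ge1$,*

$$\Big(\mathbb E\sup_{t\le T}|Z_t-z^{r/n}(t)|^2\Big)^{1/2}\le C\,(r^{-1/2}+n^{-1/2}).$$

*This is uniform over $J,J_2,|z_\circ|,w,1/w\le R$. Under (ND), a lower bound of the same order holds along every sequence $r=r_n\to\infty$.*

Theorem 1 contains the averaging theorem of [GK], without its moment assumptions. Indeed, suppose that $a(0)$ is tight and that $(J,J_2,Z_0,n^{-2}\#A_4(0))$ converges in law, with the last limit a.s. positive. Condition on the initial state, take $z_\circ=Z_0$ and $w=n^{-2}\#A_4(0)$, and use $|b_\rho-b|\le C\rho$. The scaled $A_4$ count is asymptotically constant by conservation of $w_n$ and Lemma 1 below. If $J$ or $J_2$ is zero, delete the corresponding terms; the proof of the upper bound is unchanged.

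Define

$$\sigma^2=2Jp(1-p)\Delta^2/\nu,\qquad \beta=-\kappa_{-7}Jp\,(q_1-q_0)(s_1-s_0).$$

Let $W$ be a standard one-dimensional Brownian motion.

**Theorem 2 (range of the Othmer–Aldridge ODE).** *Fix $T>0$ and let $r=r_n$.*

*(a) Suppose $r\to\infty$ and $r/n\to0$. Then $\sqrt r\,(Z-z^{\rho})\Rightarrow U$ and $z^\rho=z^0+\rho\zeta+O(\rho^2)$ on $[0,T]$, where $U_0=\zeta_0=0$ and*

$$dU=\nabla b(z^0)U\,dt+\mathbf e\,\sigma(z^0)\,dW,\qquad \dot\zeta=\nabla b(z^0)\zeta+\mathbf e\,\beta(z^0).$$

*Under (ND), $(\mathbb E\sup_{t\le T}|Z_t-z^0(t)|^2)^{1/2}\asymp r^{-1/2}+r/n$.*

*(b) If $r/n\to\rho_\infty\in(0,\infty]$, then $Z\to z^{\rho_\infty}$ uniformly on $[0,T]$, in probability.*

*(c) If $r\to r_\infty<\infty$ and $m(0)$ is fixed, then $(Z,m)$ converges in law to the process with flow $\dot z=b+\mathbf e\Delta(m-Jp)$ in which $m$ jumps up by one at rate $r_\infty\kappa_7\lambda(J-m)$ and down by one at rate $r_\infty\kappa_{-7}m$.*

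*(d) Under (ND), $Z\to z^0$ uniformly on $[0,T]$ in probability if and only if $r\to\infty$ and $r/n\to0$.*

In particular, $n^{1/4}(Z-z^0)\Rightarrow U$ in the scaling of [GK]. The smallest error of the Othmer–Aldridge ODE is of order $n^{-1/3}$, attained at $r=n^{2/3}$.

For the next theorem, recall the isochron map [GPS, §2.2]. If $\Gamma$ is a stable hyperbolic limit cycle of period $P$, there is a smooth map $\Phi$ from its basin to $\mathbb R/P\mathbb Z$ with $b\cdot\nabla\Phi=1$. Parametrize $\Gamma$ by $\Phi$. Then, on compact subsets of the basin,

$$|z-\Gamma(\Phi(z))|\le C\operatorname{dist}(z,\Gamma).\tag{2.2}$$

Write $\langle\cdot\rangle_\Gamma$ for the time average over $\Gamma$, and put

$$D=\big\langle\sigma^2(\partial\Phi)^2\big\rangle_\Gamma,\qquad d_1=J\Big\langle p(1-p)\Delta\,\partial\big(\tfrac\Delta\nu\partial\Phi\big)-\tfrac\Delta\nu(b\cdot\nabla p)\,\partial\Phi\Big\rangle_\Gamma,\qquad d_2=\langle\beta\,\partial\Phi\rangle_\Gamma .$$

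**Theorem 3 (long times).** *Let $r\to\infty$ and $r/n\to0$, and put $\delta=1/r+r/n$. Let $z_\circ$ lie in the basin of a compact, invariant, asymptotically stable set $\Gamma\subset(0,\infty)^2$ of $b$.*

*(a) For each $\eta>0$ there are $t_0,c>0$ such that*

$$\mathbb P\big(\operatorname{dist}(Z_t,\Gamma)\le\eta\text{ for all }t\in[t_0,e^{cr}]\big)\to1 .$$

*Now let $\Gamma$ be a stable hyperbolic limit cycle.*

*(b) We always have $D>0$. Let $\Lambda_t$ be the real-valued lift of $\Phi(Z_t)-\Phi(z_\circ)-t$ that starts near $0$. If $1/(r\delta)\to\vartheta$, then*

$$(\Lambda_{s/\delta})_{s\ge0}\Rightarrow\Big(\big(\vartheta d_1+(1-\vartheta)d_2\big)s+\sqrt{\vartheta D}\,W_s\Big)_{s\ge0}.$$

*(c) If $T_n\delta\to0$, then $\sup_{t\le T_n}|Z_t-z^0(t)|\to0$ in probability. The converse holds if $r=O(\sqrt n)$ or $d_2\ne0$.*

For $r=\sqrt n$, the averaging theorem therefore holds on $[0,T_n]$ **if and only if** $T_n=o(\sqrt n)$. At the critical scale, $\Lambda_{s\sqrt n}\Rightarrow(d_1+d_2)s+\sqrt D\,W_s$.

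In §6 we show that stable hyperbolic cycles exist for a nonempty open set of rate constants. We do not verify hyperbolicity for the particular numerical values used in [GK].

Finally, let $\theta=(\kappa_0,K_*,K_0,K_1,K_2,Jk_0,Jk_1,J_2k_2)$, and write $z_\theta$ for $z^0$. The estimator $\hat\theta$ of [GK] minimizes $\int_0^T|Z-z_\theta|^2dt$ over a compact set $\Theta\subset(0,\infty)^8$, with $z_\circ$ and $w$ replaced by their observed values.

**Corollary 4 (estimation).** *Let $r=\sqrt n$ and $T>0$, and let the true value $\theta^*$ be interior to $\Theta$. Suppose $z_\circ$ lies in the basin of a stable hyperbolic limit cycle, but not on the cycle. Put $\mathcal J=\nabla_\theta z_\theta|_{\theta^*}$. Then $I=\int_0^T\mathcal J^\top\mathcal J\,dt$ is invertible, and*

$$n^{1/4}(\hat\theta-\theta^*)\Rightarrow I^{-1}\int_0^T\mathcal J^\top U\,dt ,$$

*a centered Gaussian vector. No estimator of $K_*$ has error $o_P(n^{-1/4})$ locally uniformly in the rate constants, even if all ten species are observed on $[0,T]$.*

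## 3. Basic estimates

Let $L$ be the generator of $(Z,\xi)$. We use two generators acting on $\xi$ with $z$ frozen.

- $S$ describes reactions $\pm7,\pm7'$ with $r=1$.
- $Q$ describes the other reactions, with rates divided by $n$, and with the rates of $8$ and $-8$ replaced by $\kappa_8y^2$ and $\mu a$.

Let $B(z,\xi)$ be the sum, over the reactions of the second group, of these normalized rates times the changes of $nz$.

Put $u=(c_0+c_1,\ c_2+2N)$. Only reactions $0,2,4,6$ change $nz+u$, and

$$B+Qu=(\kappa_0,-k_2c_2)+\mathbf e\,(k_0c_0+k_1c_1),\qquad Su=0 .\tag{3.1}$$

The sum of the coordinates of $nz+u$ increases only through reaction $0$. It is therefore bounded by its initial value plus a Poisson process of rate $n\kappa_0$. This excludes explosion and gives the integrability needed for Dynkin's formula below.

Fix a compact set $\mathcal K\subset[0,\infty)^2$, and let $\tau$ be the exit time of $Z$ from it. We write $\mathcal O(\epsilon)$ for a function of the state bounded by $C\epsilon(1+N)^C$ for $z$ in a neighborhood of $\mathcal K$. Constants $C,c>0$ never depend on $n$ or $r$. For a process $X$, put

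$$\|X\|_T=\Big(\mathbb E\sup_{t\le T\wedge\tau}|X_t|^2\Big)^{1/2}.$$

The *bracket rate* of a function $F$ is $\sum\text{rate}\times(\text{jump of }F)^{\otimes2}$. Its time integral is the predictable bracket of the Dynkin martingale of $F$.

We use the martingale central limit theorem [EK, Theorem 7.1.4] in the following form. Suppose martingales start at $0$, their largest jumps tend to $0$ in $L^2$, and their continuous brackets converge in probability to a deterministic continuous function. Then they converge to the continuous Gaussian martingale with that bracket.

**Lemma 1.** *On $\mathcal K$ we have $L2^N\le n\big(C-c(1+a)2^N\big)$. For all $t\ge0$ and $T\ge1$,*

$$\mathbb E[2^{N_t};\,t<\tau]\le C,\qquad \mathbb P\Big(\sup_{t\le T\wedge\tau}N_t\ge j\Big)\le CnT\,2^{-j}.$$

*If $F=\mathcal O(1)$, then $\|\int_0^\cdot F\,dt\|_T\le CT$ and $\|F\|_T\le C(nT)^{1/4}$.*

*Proof.* Only reactions $\pm8$ change $N$, and $w_n\ge w/2$ for large $n$. So $L2^N\le n2^N(C-ca)$. Since $N\le a+J$, the first claim follows.

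Dynkin's formula for $e^{cnt}2^{N_t}$ gives the moment bound. Optional stopping with $L2^N\le Cn$ gives the tail bound. The last two estimates follow, by Cauchy–Schwarz and by summing the tail bound respectively. ∎

Let $\mathcal P$ be the algebra of polynomials in $\xi$ with coefficients smooth in $z$. It is preserved by $Q$ and $S$. Taylor's formula gives

$$LF=nQF+rSF+\mathcal O(1)\qquad(F\in\mathcal P),\tag{3.2}$$

$$LF=rSF+B\cdot\nabla F+\mathcal O(1/n)\qquad(F=F(z,m)).\tag{3.3}$$

Let $\pi$ be the following law of $\xi$. The variables $a\sim\mathrm{Poisson}(\lambda)$ and $m\sim\mathrm{Bin}(J,p)$ are independent. Given them, the $c_i\sim\mathrm{Bin}(\ell_i,s_i)$ are independent. Write $\bar F=\pi F$ and $\Pi F=\pi(F\mid m)$. Note that $\Pi Q=0$, so (3.1) gives

$$\Pi B=b+\mathbf e\Delta(m-Jp).\tag{3.4}$$

**Lemma 2.** *Let $F\in\mathcal P$. Then $F-\Pi F\in Q\mathcal P$. Moreover, there are $F_1=F_1(z,m)$ and $F_2$ in $\mathcal P$ with*

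$$F+SF_1+QF_2=\bar F .$$

*Proof.* The operator $Q$ maps $a^jc_0^{j_0}c_1^{j_1}c_2^{j_2}$ to $-(j\mu+\sum j_i\gamma_i)$ times itself, plus terms of lower degree in $(a,c_0,c_1,c_2)$. By induction on this degree, $F$ is congruent modulo $Q\mathcal P$ to a polynomial in $m$. Since $\Pi Q=0$, that polynomial is $\Pi F$.

On functions of $m$, the operator $\Pi S$ is the birth–death generator with rates $\kappa_7\lambda(J-m)$ and $\kappa_{-7}m$. Its stationary law is $\mathrm{Bin}(J,p)$, and it maps $m^j$ to $-j\nu m^j$ plus lower terms. The same induction gives $F_1$ with $\Pi(F+SF_1)=\bar F$. Now apply the first claim to $F+SF_1$. ∎

**Lemma 3.** *Let $F\in\mathcal P$, $1\le r\le n$, $T\ge1$ and $\delta=1/r+\rho$. Then*

$$\Big\|\int_0^\cdot(F-\bar F)\,dt\Big\|_T\le C\big(\sqrt{T/r}+T\delta\big).$$

*Proof.* By (3.2) and (3.3), $L(F_1/r+F_2/n)=\bar F-F+\mathcal O(\delta)$. The bracket rate of $F_1/r+F_2/n$ is $\mathcal O(1/r)$, and $F_1$ is bounded. Apply Dynkin's formula, Doob's inequality and Lemma 1. ∎

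For $F=B$ the correctors are explicit:

$$h_1=\mathbf e\,\frac\Delta\nu(m-Jp),\qquad h_2=u-(0,q_2c_2)+\mathbf e\Big(q_0c_0+q_1c_1+\frac{\Delta\kappa_7}{\nu\mu}\,a(J-m)\Big).$$

They satisfy

$$B+Sh_1+Qh_2=b,\qquad \overline{Sh_2}=\mathbf e\beta .\tag{3.5}$$

The first identity follows from (3.1) and

$$Q(q_ic_i)=v_i\ell_i-k_ic_i,\qquad Sm+Q\big[\tfrac{\kappa_7}{\mu}a(J-m)\big]=-\nu(m-Jp).$$

For the second, the law of $(a,m)$ under $\pi$ is reversible for $S$, so the term $a(J-m)$ contributes nothing. Also $Sc_1=-Sc_0=\kappa_7ac_0-\kappa_{-7}c_1$. This has mean $\kappa_{-7}Jp(s_0-s_1)$, because $\kappa_7\lambda(1-p)=\kappa_{-7}p$.

We will also need

$$\Sigma:=(\Delta/\nu)^2\big(\kappa_7a(J-m)+\kappa_{-7}m\big),\qquad\bar\Sigma=\sigma^2 .$$

## 4. The frozen chain

Put $Q_\rho=Q+\rho S$ for $0<\rho<\infty$, and let $o$ be the state $\xi=0$. The key step is to invert $Q_\rho$ with bounds valid both as $\rho\to0$ and as $\rho\to\infty$.

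Write $\mathcal V=(1+N)^k$ and $|F|_k=\sup_\xi|F|/\mathcal V$.

**Lemma 4.** *The generator $Q_\rho$ has a unique stationary law $\pi_\rho$. For every sufficiently large $k$, the following hold uniformly in $z\in\mathcal K$ and $\rho>0$.*

*(i) $\pi_\rho\mathcal V\le C$.*

*(ii) If $|F|_k<\infty$, the problem $Q_\rho h=\pi_\rho F-F$, $h(o)=0$, has a unique polynomially bounded solution $h=\mathcal RF$. It satisfies $|\mathcal RF|_k\le C(1+1/\rho)|F|_k$.*

*(iii) If $F\in\mathcal P$ has degree at most $k$, then $\pi_\rho F$ is Lipschitz in $z$ with constant $C(1+1/\rho)$. Also $\mathcal RF$ is Lipschitz in $z$, in the norm $|\cdot|_k$, with constant $C(1+1/\rho)^2$.*

*Proof.* Since $S$ preserves $N$ and $a\ge N-J$, for every $k\ge1$ we have

$$Q_\rho\mathcal V\le C_1-c_1'\mathcal V\tag{4.1}$$

with positive constants $C_1,c_1'$ independent of $\rho$. We construct a function $\Psi$ with

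$$0\le\Psi\le C(1+1/\rho)\mathcal V,\qquad Q_\rho\Psi\le-c\mathcal V\ \text{ off }o .\tag{4.2}$$

*Small $\rho$.* Let

$$F=\mathbf 1\{m=c_0=c_1=c_2=0\}\sum_{j=0}^{2l+1}(-1)^j\binom aj .$$

This belongs to $\mathcal P$, because $m$ and the $c_i$ take finitely many values. For $a\ge1$ the sum equals $-\binom{a-1}{2l+1}$, so $F\le0$ off $o$. On the other hand,

$$\bar F=(1-p)^J(1-s_0)^J(1-s_2)^{J_2}\sum_{j\le2l+1}\frac{(-\lambda)^j}{j!}\ge c_*>0$$

on $\mathcal K$, once $l$ is large.

Take $F_1,F_2$ from Lemma 2, and take $k$ larger than the degrees of $F_2$ and $SF_2$. Off $o$,

$$Q_\rho(F_1/\rho+F_2)=\bar F-F+\rho SF_2\ge c_*-C\rho\mathcal V .$$

By (4.1), the function $\Psi=(c_*/C_1)\mathcal V-F_1/\rho-F_2+C'/\rho$ satisfies (4.2) when $C'$ is large and $\rho$ is at most some $\rho_0\in(0,1]$.

*The range $\rho\ge\rho_0$.* Put $N'=N+c_0+c_1+c_2$ and

$$\chi=(1+A')^{-N'}(1+A/\rho)^{-m},$$

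with $A,A'>0$ to be chosen. The operator $S$ preserves $N'$. Under $Q$, the count $N'$ steps up at rate at most some $C_0$, and down at rate at least $c(N'-m)$. Since $a\le N'-m$,

$$Q_\rho\chi/\chi\ge-C_0+(cA'-A\kappa_7J)(N'-m)+A\kappa_{-7}m .$$

Choose $A$, and then $A'$, so that both coefficients are at least $C_0+1$. Then $Q_\rho\chi\ge\chi$ off $o$.

On the finite set $\{c_1'\mathcal V\le2C_1\}$, the function $\chi$ is bounded below uniformly in $\rho\ge\rho_0$. Hence $\Psi=\mathcal V+C'(1-\chi)$ satisfies (4.2) for large $C'$.

*Proof of (i) and (ii).* Let $\tau_o$ be the hitting time of $o$. By (4.2) and Dynkin's formula,

$$\mathbb E_\xi\int_0^{\tau_o}\mathcal V\,dt\le C(1+1/\rho)\mathcal V(\xi).$$

So $o$ is reached from every state and is positive recurrent, and $\pi_\rho$ exists and is unique. Inequality (4.1) gives (i), and also bounds all moments uniformly in time. In particular, $\pi_\rho Q_\rho h=0$ for polynomially bounded $h$.

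The function $h(\xi)=\mathbb E_\xi\int_0^{\tau_o}(F-\pi_\rho F)\,dt$ obeys the stated bound. By first-step analysis it solves the equation off $o$. It also solves it at $o$, since both sides have $\pi_\rho$-mean zero and $\pi_\rho(o)>0$.

For uniqueness, a polynomially bounded $h$ with $Q_\rho h=0$ satisfies $h(\xi)=\mathbb E_\xi h(\xi_t)\to\pi_\rho h$. So it is constant.

*Proof of (iii).* Superscripts denote the frozen value of $z$. Let $h^z=\mathcal R^zF^z$ and

$$\tilde F=F^z-F^{z'}+(Q^z-Q^{z'})h^{z'} .$$

The only rates that depend on $z$ are $\alpha_i(\ell_i-c_i)$ and $\kappa_8y^2$. These are bounded in $\xi$, so $|\tilde F|_k\le C(1+1/\rho)|z-z'|$. Subtracting the two Poisson equations gives

$$Q_\rho^z(h^z-h^{z'})=\pi_\rho^zF^z-\pi_\rho^{z'}F^{z'}-\tilde F .$$

Hence $\pi_\rho^zF^z-\pi_\rho^{z'}F^{z'}=\pi_\rho^z\tilde F$ and $h^z-h^{z'}=\mathcal R^z\tilde F$. Apply (i) and (ii). ∎

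**Lemma 5.** *For $0<\rho<\infty$ we have $\pi_\rho B=b_\rho$. Moreover $\Omega_\rho>0$ when $y>0$.*

*Proof.* The identity $\pi_\rho Q_\rho c_2=0$ gives $\pi_\rho(k_2c_2)=g$. By (3.1), it remains to compute $\pi_\rho(k_0c_0+k_1c_1)$.

Label the $J$ enzymes. Let $\omega_j$ indicate that enzyme $j$ is activated, and $\iota_j$ that it carries substrate. Only one labelled state lies above $o$, so the labelled chain has a unique stationary law. This law is exchangeable. Let $\mathbb E$ denote its expectation.

The pair $(a,\omega)$ is itself a Markov chain. Its generator $\mathcal G$ is reversible for the Poisson–Bernoulli law used in (2.1), which is therefore its marginal. With $i=\omega_1$, the functional in (2.1) equals

$$\mathbb E\big[\gamma_i(\psi-i)^2-\psi\,\mathcal G\psi\big].$$

Kill the chain $(a,\omega)$ at rate $\gamma_i$. Let $\psi(a,\omega)$ be the probability that $\omega_1=1$ at the killing time. Then $0\le\psi<1$ and

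$$\mathcal G\psi=\gamma_i(\psi-i).$$

This is the Euler equation of the convex functional above, so $\psi$ is a minimizer. Therefore

$$\Omega_\rho=-\mathbb E[i\,\mathcal G\psi]=\gamma_1\mathbb E[i(1-\psi)],$$

which is positive when $p>0$.

Now let $\phi=q_0+(q_1-q_0)\psi$, so that $\mathcal G\phi=\gamma_i\phi-k_i$. The labelled generator maps $\iota_1\phi$ to

$$\iota_1\mathcal G\phi+(\alpha_i-\gamma_i\iota_1)\phi=\alpha_i\phi-k_i\iota_1,$$

and this has mean zero. Using $f=J\mathbb E[\alpha_iq_i]$, $\alpha_i(\psi-i)=s_i\mathcal G\psi$ and $\mathbb E\mathcal G\psi=0$, we obtain

$$\pi_\rho(k_0c_0+k_1c_1)=J\mathbb E[\alpha_i\phi]=f+J(q_1-q_0)\mathbb E[s_i\,\mathcal G\psi]=f-J(q_1-q_0)(s_1-s_0)\Omega_\rho.\qquad∎$$

Lemma 2 gives $\pi_\rho F=\bar F+\rho\,\pi_\rho SF_2$ for every $F\in\mathcal P$. Applying this twice and using (3.5), we get

$$b_\rho=b+\rho\,\pi_\rho Sh_2=b+\rho\,\mathbf e\beta+\rho^2\pi_\rho F'\tag{4.3}$$

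for a fixed $F'\in\mathcal P^2$.

By Lemma 4(iii), $b_\rho-b$ has Lipschitz constant at most $C\rho$ on $\mathcal K$ when $\rho\le1$. For $\rho>1$, apply Lemma 4(iii) directly to $B$. Thus the fields $b_\rho$ are Lipschitz on $\mathcal K$ uniformly in $\rho\in[0,\infty]$. The solutions $z^\rho$ stay in the quadrant and satisfy $\dot x+\dot y\le\kappa_0$, so they are global.

## 5. Proofs of Theorems 1 and 2

Take $\mathcal K=\{x,y\ge0:\ x+y\le x_\circ+y_\circ+\kappa_0T+1\}$. The Poisson domination in §3 gives $\mathbb P(\tau\le T)\le e^{-cn}$ and $\mathbb E\sup_{t\le T}|Z_t|^4\le C$. It is therefore enough to work up to time $\tau$.

**Upper bound in Theorem 1.** Put $\varepsilon=1/r+1/n$, and define

$$H=h_1/\rho+h_2+\rho\,\mathcal R(Sh_2)\quad(\rho\le1),\qquad\qquad H=\mathcal RB\quad(\rho>1).$$

By (3.5), (4.3) and Lemma 5, in both cases $B+Q_\rho H=b_\rho$ exactly. By Lemma 4, both $H/n$ and its Lipschitz constant in $z$ are $\mathcal O(\varepsilon)$.

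The activation reactions act in $L$ exactly as $rS$. The other reactions have rates $\mathcal O(n)$, which differ from those of $nQ$ by $\mathcal O(1)$, and they move $z$ by at most $2/n$. Hence $L(H/n)=Q_\rho H+\mathcal O(\varepsilon)$, and

$$L(z+H/n)=b_\rho+\mathcal O(\varepsilon).$$

Let $M$ be the Dynkin martingale of $z+H/n$. Since $h_1$ is bounded, Lemma 1 gives

$$Z_t=z_\circ+\int_0^tb_\rho(Z_s)\,ds+M_t+\mathcal E_t,\qquad\|\mathcal E\|_T\le C(r^{-1}+n^{-3/4}).\tag{5.1}$$

Suppose first that $\rho\le1$. Then $H/n=h_1/r+\mathcal O(1/n)$. Activation reactions change $z+H/n$ by $\pm\mathbf e\Delta/(\nu r)+\mathcal O(1/n)$, and the others change it by $\mathcal O(1/n)$. The bracket rate is therefore

$$r^{-1}\Sigma\,\mathbf e\mathbf e^\top+\mathcal O(1/n).\tag{5.2}$$

Suppose next that $\rho>1$. Then $H=\mathcal O(1)$ and $LH=\mathcal O(n)$, however large $r$ is. The trace of the bracket rate of $H$ is $L|H|^2-2H\cdot LH$. Its expected integral up to $T\wedge\tau$ is at most $\|H\|_T^2+Cn\le C'n$. The bracket rate of $z$ is $\mathcal O(1/n)$.

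In both cases Doob's inequality gives $\|M\|_T\le C\sqrt\varepsilon$. Gronwall's lemma applied to (5.1) proves the upper bound. All constants are uniform over the stated range of data. ∎

**A consequence of (ND).** Both coordinates of $z^0(t)$ are positive for $t>0$. If $K_0\ne K_1$, the rational functions $\Delta$, $q_1-q_0$ and $s_1-s_0$ of $x$ are nonzero, because their two terms have different poles. The function $x(t)$ is analytic and nonconstant. Hence, under (ND),

$$\Delta,\ \sigma,\ \beta\text{ and }b_\rho-b\ \ (0<\rho\le\infty)\text{ vanish at }z^0(t)\text{ for only finitely many }t\le T.\tag{5.3}$$

**Theorem 2(a).** By (5.2), Lemma 3 and the upper bound just proved,

$$r\langle M\rangle_t\to\mathbf e\mathbf e^\top\int_0^t\sigma^2(z^0)\,ds\quad\text{in probability}.$$

The largest jump of $\sqrt rM$ has $L^2$ norm at most $C(r^{-1/2}+\sqrt r\,n^{-3/4})$, which tends to $0$. So $\sqrt rM\Rightarrow\mathbf e\int\sigma(z^0)\,dW$. Also $\sqrt r\,\|\mathcal E\|_T\to0$.

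Since $b_\rho-b$ is $C\rho$-Lipschitz and $|z^\rho-z^0|\le C\rho$,

$$\big|b_\rho(Z)-b_\rho(z^\rho)-\nabla b(z^0)(Z-z^\rho)\big|\le C\big(\rho+|Z-z^\rho|\big)|Z-z^\rho| .$$

Thus $U^n=\sqrt r(Z-z^\rho)$ satisfies

$$U^n_t=\int_0^t\nabla b(z^0)U^n\,ds+\sqrt rM_t+o_P(1)$$

uniformly on $[0,T]$. The solution map of this linear equation is continuous, so $U^n\Rightarrow U$. The expansion of $z^\rho$ follows from (4.3) and Gronwall's lemma.

The upper bound $C(r^{-1/2}+\rho)$ on the error is now immediate. For the lower bound, every subsequence has a further subsequence along which

$$\frac{Z-z^0}{r^{-1/2}+\rho}\Rightarrow\vartheta'U+(1-\vartheta')\zeta$$

for some $\vartheta'\in[0,1]$. By (5.3) this limit is not the zero process. Fatou's lemma completes the proof. ∎

**Lower bound in Theorem 1.** Passing to subsequences, we may assume that either $\rho\to0$ or $\inf\rho>0$. The first case follows from $U^n\Rightarrow U$ and (5.3).

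In the second case, reaction $0$ changes $z+H/n$ by $(1/n,0)+\mathcal O(n^{-2})$, at rate $n\kappa_0$. Hence $\|M\|_T\ge cn^{-1/2}$. On the other hand, (5.1) gives $\|M\|_T\le C\|Z-z^\rho\|_T+Cn^{-3/4}$. ∎

**Theorem 2(b).** The fields $b_\rho$ are uniformly Lipschitz and converge pointwise to $b_{\rho_\infty}$, so they converge uniformly on $\mathcal K$. Apply Theorem 1. ∎

**Theorem 2(c).** Here $r$ is bounded, so $(z,m)$ has drift and bracket rate $\mathcal O(1)$. Lemma 1, Cauchy–Schwarz and Aldous's criterion give tightness.

For smooth $F(z,m)$, (3.3) and the first part of Lemma 2 give $F'\in\mathcal P$, affine in $r$, with

$$L(F+F'/n)=\Pi B\cdot\nabla F+r\,\Pi SF+\mathcal O(1/n).$$

By Lemma 1, $\|F'/n\|_T\to0$. So every limit point solves the martingale problem for $\Pi B\cdot\nabla+r_\infty\Pi S$. By (3.4), this is the generator of the stated process. The problem is well posed, since there are finitely many smooth nonexplosive flows and the jump rates are locally bounded. ∎

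**Theorem 2(d).** Sufficiency follows from (a). If the condition fails, some subsequence falls under (b) or (c).

In case (b), the limit differs from $z^0$ by (5.3).

In case (c), suppose the slow component of the limit equals $z^0$. By (5.3), $m_t=Jp(y(t))$ for almost every $t$. A continuous integer-valued function is constant, so $y$ is constant. Then $f(x,y)=g(y)$. Since $f$ is strictly increasing in $x$, the coordinate $x$ is constant too, contradicting (ND). ∎

## 6. Proof of Theorem 3

Let $\mathcal K$ be a compact neighborhood, relative to the quadrant, of $\Gamma\cup z^0([0,\infty))$, contained in the basin. We stop $\Lambda$ at $\tau$. For smooth $\phi(z)$ put

$$\phi_n=\phi+\nabla\phi\cdot(h_1/r+h_2/n).$$

By (3.2), (3.3) and (3.5),

$$L\phi_n=b\cdot\nabla\phi+r^{-1}B\cdot\nabla(h_1\cdot\nabla\phi)+\rho\,Sh_2\cdot\nabla\phi+\mathcal O(1/n).\tag{6.1}$$

As in (5.2), the bracket rate of $\phi_n$ is

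$$r^{-1}(\partial\phi)^2\Sigma+\mathcal O(1/n).\tag{6.2}$$

Only local increments of $\phi$ enter these formulas, so they also apply to the lift of $\Phi$.

**Part (a).** By the converse Lyapunov theorem [W], there is a smooth $V\ge0$ on the basin that vanishes exactly on $\Gamma$ and satisfies $b\cdot\nabla V<0$ off $\Gamma$.

Shrink $\eta$ so that the closed $\eta$-neighborhood $\mathcal N$ of $\Gamma$ lies in the interior of $\mathcal K$. Scale $V$ so that $V>4$ on the boundary of $\mathcal N$. For small $\epsilon>0$ put

$$\Psi=e^{\epsilon rV}G,\qquad G=1+\epsilon\big[\nabla V\cdot(h_1+\rho h_2)+\rho\sqrt\epsilon\,2^N\big],\qquad\varpi=(1+a)2^N .$$

We have $|h_1|\le C$ and $|h_2|\le C(1+a)$. The function $\sqrt\epsilon\,2^N-C(1+a)$ is bounded below, and $\rho\to0$. So $G\ge1/2$ for small $\epsilon$ and then large $n$.

Let primes denote values after a jump. Then

$$e^{-\epsilon rV}L\Psi=LG+\sum\text{rate}\times\big(e^{\epsilon r(V'-V)}-1\big)G' .$$

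Suppose $z\in\mathcal N$ and $N\le n$. The jumps that move $z$ have total rate at most $Cn(1+a)$. For them, $|\epsilon r(V'-V)|\le C\epsilon\rho$ and $|G'-1|\le C\epsilon2^N$. The sum is therefore at most $\epsilon r(LV+C\epsilon\varpi)$. Moreover,

$$LG=\epsilon r\big[L(V_n-V)+\sqrt\epsilon\,n^{-1}L2^N\big].$$

Combining these facts with (6.1) and Lemma 1 gives

$$e^{-\epsilon rV}L\Psi\le\epsilon r\Big[b\cdot\nabla V+C\sqrt\epsilon+\big(C\epsilon+C\delta-c\sqrt\epsilon\big)\varpi\Big],$$

with constants independent of $\epsilon$.

Fix $\epsilon$ small, and then take $n$ large. For $z\in\mathcal N$ and $N\le n$, we get $L\Psi\le0$ when $V\ge1$, and $L\Psi\le Cre^{\epsilon r}$ when $V\le1$.

Choose $t_0$ with $z^0(t_0)\in\mathcal N$ and $V(z^0(t_0))<1$. By Theorem 1 and Lemma 1, with probability tending to one we have $t_0<\tau$, $Z_{t_0}\in\mathcal N$, $V(Z_{t_0})\le1$ and $2^{N_{t_0}}\le r$. In that case $\Psi\le Cre^{\epsilon r}$ at time $t_0$.

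Run the process from time $t_0$ until $V\ge3$, or $N\ge n$, or $t=e^{\epsilon r}$. By optional stopping, the first alternative has probability at most

$$Cr\,(1+e^{\epsilon r})\,e^{\epsilon r}e^{-3\epsilon r}\to0 .$$

By Lemma 1, the second has probability at most $Cne^{\epsilon r}2^{-n}\to0$. This proves (a) with $c=\epsilon$. ∎

**Part (b).** Fix $s_*>0$ and let $T=s_*/\delta$, so $T\le s_*r$. By (a), $\mathbb P(\tau\le T)\to0$. We first show that, for $F\in\mathcal P$,

$$\sup_{s\le s_*}\Big|\delta\int_0^{s/\delta}F\,dt-s\langle\bar F\rangle_\Gamma\Big|\to0\quad\text{in probability}.\tag{6.3}$$

By Lemma 3 we may replace $F$ by $\bar F(Z)$. By (2.2) and (a), with $\eta$ arbitrarily small, we may then replace $\bar F(Z)$ by $\bar F(\Gamma(\Phi(Z)))$.

Let $\psi$ be a periodic primitive of $\bar F\circ\Gamma-\langle\bar F\rangle_\Gamma$, and put $\phi=\psi\circ\Phi$. Then $\phi$ is bounded, and

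$$b\cdot\nabla\phi=\bar F\circ\Gamma\circ\Phi-\langle\bar F\rangle_\Gamma .$$

By (6.1), (6.2) and Lemma 1,

$$\Big\|\int_0^\cdot b\cdot\nabla\phi\,dt\Big\|_T\le C\big(1+T\delta+\sqrt{T/r}\big)\le C' .$$

Multiplying by $\delta$ proves (6.3).

Now apply (6.1) to $\Phi$, and let $M$ be the Dynkin martingale of $\Phi_n$. Uniformly in $s\le s_*$,

$$\Lambda_{s/\delta}=\int_0^{s/\delta}\Big[r^{-1}B\cdot\nabla(h_1\cdot\nabla\Phi)+\rho\,Sh_2\cdot\nabla\Phi\Big]dt+M_{s/\delta}+o_P(1).$$

Indeed, the omitted terms have norm at most $C\big(1/r+(nT)^{1/4}/n+T/n\big)\to0$.

We compute the averages of the two integrands. First,

$$\nabla(h_1\cdot\nabla\Phi)=(m-Jp)\,\nabla\big(\tfrac\Delta\nu\partial\Phi\big)-J\tfrac\Delta\nu\,\partial\Phi\,\nabla p .$$

By (3.4) and $\operatorname{Var}_\pi(m)=Jp(1-p)$, the average of $B\cdot\nabla(h_1\cdot\nabla\Phi)$ over $\pi$ and $\Gamma$ is $d_1$. By (3.5), the average of $Sh_2\cdot\nabla\Phi$ is $d_2$.

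Since $1/(r\delta)\to\vartheta$ and $\rho/\delta\to1-\vartheta$, (6.3) gives the stated drift. By (6.2) and (6.3), $\langle M\rangle_{s/\delta}\to\vartheta Ds$. The largest jump of $M$ tends to $0$ in $L^2$ by Lemma 1. The martingale central limit theorem gives the stated convergence.

It remains to show that $D>0$. If $\Delta\equiv0$, then $\operatorname{div}b=-Jv_0'-g'<0$, and Bendixson's criterion rules out a cycle. So $\Delta$ has finitely many zeros. Since $x$ is analytic and nonconstant along $\Gamma$, it follows that $\sigma>0$ on a dense subset of $\Gamma$.

Thus $D=0$ would force $\partial\Phi=0$ on all of $\Gamma$. But at a point of $\Gamma$ where $x+y$ is maximal, $b$ is parallel to $\mathbf e$. There we would have $b\cdot\nabla\Phi=0$, contradicting $b\cdot\nabla\Phi=1$. ∎

**Part (c).** We may pass to subsequences along which $1/(r\delta)\to\vartheta$.

If $T_n\delta\to0$, then (b) gives $\sup_{t\le T_n}|\Lambda_t|\to0$ in probability. Fix $\eta>0$ and take $t_0$ large. By (a) and (2.2), with probability tending to one,

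$$|Z_t-z^0(t)|\le C(\eta+|\Lambda_t|)\qquad\text{for }t_0\le t\le T_n .$$

Theorem 1 covers $[0,t_0]$. Since $\eta$ is arbitrary, the convergence follows.

Conversely, suppose the convergence holds and $T_n\delta\ge s_*>0$ along a subsequence. Then $\Lambda$ stays within $o_P(1)$ of $P\mathbb Z$ on $[0,s_*/\delta]$. It starts near $0$ and has jumps $O(1/n)$, so it stays within $o_P(1)$ of $0$.

The limit in (b) therefore vanishes. Since $D>0$, this forces $\vartheta=0$ and $d_2=0$. Finally, $1/(r\delta)=1/(1+r^2/n)$, so $\vartheta=0$ is impossible when $r=O(\sqrt n)$. ∎

**Existence of hyperbolic cycles.** The eight effective parameters can be prescribed freely. Take

$$K_1=K_2=K_*w=J_2k_2=l,\qquad Jk_1=l^2,\qquad Jk_0=1/l,\qquad K_0=1 .$$

As $l\to\infty$, the field $b$ converges locally in $C^1$ to Sel'kov's field $(\kappa_0-xy^2,\ xy^2-y)$. The Jacobian at its equilibrium has trace $1-\kappa_0^2$. At $\kappa_0=1$, the coordinates $\mathsf u=x+y-2$ and $\mathsf v=y-1$ give

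$$\dot{\mathsf u}=-\mathsf v,\qquad\dot{\mathsf v}=\mathsf u+2\mathsf u\mathsf v-\mathsf v^2+\mathsf u\mathsf v^2-\mathsf v^3 .$$

The Hopf coefficient [GH, (3.4.11)] is $(-6+4)/16<0$. This is the well-known supercritical bifurcation of Sel'kov's model, and it gives a stable hyperbolic cycle for $\kappa_0$ slightly below $1$. Such cycles persist under $C^1$ perturbations. Hence they exist for a nonempty open set of rate constants.

## 7. Proof of Corollary 4

**The trajectory is not algebraic.** Suppose a nonzero polynomial vanishes on $z^0([0,T])$. By analyticity, one of its irreducible factors vanishes on the whole forward orbit. This orbit spirals towards the cycle, so it meets a transversal line in infinitely many distinct points. The factor must then be the equation of that line. This is impossible, because the orbit does not lie in a line.

**Identifiability.** Suppose $z_\theta=z_{\theta^*}$ on $[0,T]$. The two rational vector fields agree along the trajectory, so they agree everywhere. We recover the parameters in turn.

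- Setting $x=0$ gives $\kappa_0$, and hence $f$ and $g$.
- Setting $y=0$ and letting $y\to\infty$ in $f$ give $Jv_0$ and $Jv_1$.
- A function $Ax/(K+x)$ with $A,K>0$ determines $A$ and $K$.
- Since $\Delta\not\equiv0$ by §6, $f$ then determines $p$, and so $K_*$.

Hence $\theta=\theta^*$.

Next suppose $\mathcal J\mathsf v\equiv0$ for some $\mathsf v\in\mathbb R^8$. By the variational equation, the derivative of $b$ in the parameter direction $\mathsf v$ vanishes along the trajectory, and hence everywhere. The same four steps, differentiated, give $\mathsf v=0$. In the third step we use that $x/(K+x)$ and $x/(K+x)^2$ are linearly independent. So $I$ is invertible.

These two facts and compactness give

$$\|z_\theta-z_{\theta^*}\|_{L^2[0,T]}\ge c\,|\theta-\theta^*|\qquad(\theta\in\Theta).$$

**Asymptotic normality.** Using the observed initial data changes $z_\theta$ and $\nabla_\theta z_\theta$ by $O(1/n)$, uniformly in $\theta$. By minimality,

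$$c\,|\hat\theta-\theta^*|\le2\|Z-z_{\theta^*}\|_{L^2[0,T]}+O(1/n)=O_P(n^{-1/4}).$$

So $\hat\theta$ is interior to $\Theta$ with probability tending to one. Expanding the first-order condition gives

$$I(\hat\theta-\theta^*)=\int_0^T\mathcal J^\top(Z-z^0)\,dt+O_P(n^{-1/2}).$$

Now use $n^{1/4}(Z-z^0)\Rightarrow U$.

**Optimality.** Multiply $\kappa_{-7}$ by $1+\epsilon$, where $\epsilon=n^{-1/4}$. This changes $K_*$ by $\epsilon K_*$. The relative entropy between the two laws of the complete path is

$$\big(\epsilon-\log(1+\epsilon)\big)\,\mathbb E\int_0^Tr\kappa_{-7}m_t\,dt\le\kappa_{-7}JT/2 .$$

The Bretagnolle–Huber inequality states that $\mathbb P(A)+\mathbb P'(A^c)\ge\frac12e^{-\mathrm{KL}(\mathbb P\|\mathbb P')}$ for every event $A$. So, under one of the two laws, any estimator of $K_*$ has error at least $\frac12K_*n^{-1/4}$ with probability at least $\frac14e^{-\kappa_{-7}JT/2}$. ∎
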